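\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\EE{\mathbb E}
\def\cJ{\mathcal J}
\def\cG{\mathcal G}
\def\LRA{\textsc{LRA}}
\def\WAC{\textsc{WAC}}
\def\GC{\textsc{GapCover}}
\def\cost{\mathrm{cost}}

\title{Approximating Local Register Allocation within a Factor Less than 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local register allocation asks how to execute a straight-line program with $k$ registers at the least total cost of loads and stores. The problem is NP-hard, and the best approximation ratio known has been $2$ since 1998. We give a deterministic algorithm with ratio $1+\sqrt{2/3}<1.817$ for uniform spill costs, and a randomized algorithm with ratio $1.985$ for arbitrary spill costs. Both round the natural LP relaxation, whose integrality gap we show to be at least $8/5$. The second algorithm also applies to offline writeback-aware caching, where a store may cost up to $\omega$ times as much as a load. There it replaces the known ratio $1+\omega$ by $\ln\omega+O(\ln\ln\omega)$, and we prove that a ratio of $\ln\omega-O(\ln\ln\omega)$ is NP-hard to achieve.
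\end{abstract}

\section{Introduction}
In the \emph{local register allocation} problem (\LRA), we are given a straight-line program and $k$ registers. Every instruction needs its operands in registers, so whenever more than $k$ values are live, some of them must be moved to memory and fetched again later. Loading or storing a value $v$ costs $w_v$, the \emph{spill cost} of $v$, and we want to minimize the total cost. If only loads were charged, this would be offline caching, which can be solved exactly~\cite{Bel66,CKPV91}. Stores make the problem harder because a value that is evicted many times has to be stored only once.

Farach-Colton and Liberatore~\cite{FL00} proved in 1998 that \LRA\ is NP-hard and gave a $2$-approximation based on minimum-cost flow. This is the ratio recorded in the compendium of Crescenzi and Kann~\cite{CK}, and to our knowledge it has not been improved, even for uniform spill costs. The source of the factor $2$ is easy to describe. One ignores the fact that evictions can share a store, solves the resulting caching problem exactly, and then pays at most one store for each load.

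The same difficulty appears in \emph{writeback-aware caching} (\WAC), where a modified page must be written back to memory before it leaves the cache. Here a store may cost up to $\omega$ times as much as a load. Beckmann et al.~\cite{BGHM20} showed that the offline problem is Max-SNP-hard and that an optimal policy which ignores writebacks has ratio $1+\omega$. We do not know of any better ratio that is independent of the cache size.

We improve both bounds, and prove the following.
\begin{itemize}
\item \emph{Uniform spill costs.} \LRA\ has a deterministic approximation algorithm with ratio $1+\sqrt{2/3}<1.817$ (Theorem~\ref{t:uniform}). The LP relaxation that it rounds has integrality gap at least $8/5$ (Theorem~\ref{t:gap}).
\item \emph{Arbitrary spill costs.} \LRA\ has a randomized approximation algorithm with ratio $1.985$ (Theorem~\ref{t:weighted}).
\item \emph{Expensive stores.} \WAC\ has a randomized approximation algorithm with ratio $\ln\omega+O(\ln\ln\omega)$ (Theorem~\ref{t:omega}). This is best possible up to the second-order term unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem~\ref{t:hard}).
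\end{itemize}
The first result rests on a sweep that turns a fractional solution into a family of \emph{windows}. Each window is a set of interchangeable evictions, and any choice of one eviction per window is feasible. The number of windows bounds the number of loads, and the stores can then be chosen by solving a set cover problem. For the other two results we draw a random threshold for each store, and use a martingale to bound the cost of repairing the steps at which too few stores were selected.

\subsection{Related Work}
The problem of minimizing loads and stores in straight-line code goes back to Horwitz et al.~\cite{HKMW66}. Exact algorithms with exponential running time and heuristics were studied by Hsu et al.~\cite{HFG89}, among others. Bouchez et al.~\cite{BDR07} classified the complexity of the related ``spill everywhere'' problem, in which a spilled value is reloaded at each of its uses.

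For online \WAC, Beckmann et al.~\cite{BGHM20} gave an optimal deterministic algorithm. Bansal, Naor and Talmon~\cite{BNT21} gave a randomized $O(\log^2k)$-competitive algorithm, and used a connection to online set cover to prove a matching lower bound for polynomial-time algorithms. These ratios grow with the cache size $k$, whereas ours do not depend on it. The hardness proofs in~\cite{FL00,BGHM20,BNT21} encode set cover, and ours follows the same pattern. Our addition is to make the cost of the loads negligible, which gives the sharp dependence on $\omega$.

Our rounding borrows from geometric covering. Gaur et al.~\cite{GIK02} rounded the LP for stabbing rectangles by splitting each constraint at the threshold $1/2$. Kovaleva and Spieksma~\cite{KS06} and Elbassioni and Ray~\cite{ER21} beat the factor $2$ in special cases by trading off different thresholds. From~\cite{ER21} we take the scheme of rounding two parts of the objective at complementary thresholds $\tau$ and $1-\tau$ and averaging over the choice of $\tau$. The analysis in Section~\ref{s:weighted} samples objects and then \emph{forces} some unsampled ones into the solution. This idea comes from the quasi-uniform sampling of Varadarajan~\cite{V10}, which was refined in~\cite{CGKS12} and extended to multicover in~\cite{BP16}. Those results lose large constant factors, while we need the loss on the loads to be close to $1$.

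\subsection{Problem definition and preliminaries}
Both problems concern a cache with $k$ slots (the registers), which is initially empty, and a sequence of steps $1,\ldots,T$. Each step reads or writes at most $k$ items, and these must be in the cache at that step. Between steps, a schedule may load an item $v$ at cost $w_v>0$ or store it at cost $s_v\ge0$. An item is \emph{dirty} from the time it is written until it is next stored. An item that is not dirty may be dropped from the cache for free.

\begin{description}
\item[\LRA:] Here $s_v=w_v$. After renaming variables, each item is written at most once, at its first access. This write needs a slot but no load. A written item that is marked \emph{live on exit} must be stored by the end. Any other item may be dropped without a store after its last access.
\item[\WAC:] Here $s_v\le\omega w_v$. Items may be written repeatedly, every access to an absent item requires a load, and all dirty items must be stored at the end.
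\end{description}

We treat both as instances of the following covering problem.

\begin{description}
\item[\GC:] We are given a set $\cJ$ of \emph{gaps}. Gap $j$ is an interval $I_j=[l_j,r_j]$ of steps and has a load cost $w_j$. The gaps are partitioned into a family $\cG$ of \emph{groups}, and gaps in the same group are disjoint. Group $g$ has a store cost $s_g$, and $g(j)$ denotes the group of gap $j$. Each step $t$ has an integer demand $D_t\ge0$. Find $J\subseteq\cJ$ such that every step $t$ lies in at least $D_t$ gaps of $J$, and
\[
\cost(J):=\sum_{j\in J}w_j+\sum_{g:\,g\cap J\ne\emptyset}s_g
\]
is minimum.
\end{description}

The translation is standard. A gap of item $v$ is a nonempty interval of steps strictly between two consecutive accesses to $v$, and its load cost is $w_v$. The writes to $v$ divide its gaps into groups. A group has store cost $s_v$ if it follows a write whose result need not be stored as long as $v$ stays in the cache. In \LRA\ this means that $v$ is not live on exit, and in \WAC\ it means that $v$ is written again. All other groups have store cost $0$. We set $D_t:=\max\{0,n_t-k\}$, where $n_t$ is the number of items accessed both at some step $\le t$ and at some step $\ge t$.

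Let $C_0$ be the cost of the first loads and final stores that every schedule must perform. Given a feasible $J$, keep each item in the cache from its first access to its last, except during its gaps in $J$. This is a schedule of cost $C_0+\cost(J)$. Conversely, given a schedule, let $J$ consist of the gaps in which the item is absent at some step. Then $J$ is feasible. In addition to $C_0$, the schedule pays a load for each gap of $J$ and $s_g$ for each group $g$ that meets $J$. Thus an approximation ratio for \GC\ carries over to \LRA\ and \WAC. From now on we assume that
\[
s_{g(j)}\le\omega w_j\qquad\text{for all }j\in\cJ,
\]
so that \LRA\ falls under the case $\omega=1$.

The natural LP relaxation has a variable $x_j$ for each gap and a variable $y_g$ for each group:
\begin{align}
z^*:=\min\quad&\sum_{j\in\cJ}w_jx_j+\sum_{g\in\cG}s_gy_g\label{LP}\\
\text{s.t.}\quad&\sum_{j:\,t\in I_j}x_j\ge D_t\qquad\text{for every step }t,\label{LP1}\\
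&0\le x_j\le y_{g(j)}\le1\qquad\text{for every }j\in\cJ.\label{LP2}
\end{align}
We fix an optimal solution $(x,y)$ and write
\[
X:=\sum_jw_jx_j,\qquad Y:=\sum_gs_gy_g,\qquad\text{so that }z^*=X+Y.
\]
For a set $F$ of gaps, $x(F)$ stands for $\sum_{j\in F}x_j$, and similarly for other vectors.

\paragraph{Interval covers.} The matrix of~\eqref{LP1} has consecutive ones in each column, so it is totally unimodular~\cite{Sch03}. Hence, for any costs $c_j\ge0$, we can find in polynomial time a feasible set $J$ such that
\begin{equation}\label{TU}
\sum_{j\in J}c_j\le\sum_jc_jx'_j\qquad\text{for every }x'\in[0,1]^{\cJ}\text{ satisfying~\eqref{LP1}}.
\end{equation}
We call $J$ a \emph{cheapest cover} for $c$.

\paragraph{The basic rounding.} Let $J_0$ be a cheapest cover for $c_j:=w_j+s_{g(j)}$. Taking $x'=x$ in~\eqref{TU} gives
\begin{equation}\label{basic}
\cost(J_0)\le(1+\omega)X,
\end{equation}
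which recovers the known ratios. This bound is close to $(1+\omega)z^*$ only when $Y$ is small compared with $X$. To improve it, we therefore look for a second rounding that loses less on $X$, and we can afford to lose more on $Y$.

\section{Uniform Spill Costs}\label{s:uniform}
In this section $w_j=1$ for every gap and $s_g\in\{0,1\}$ for every group.

\medskip\noindent{\bf Algorithm.} Fix a threshold $\tau\in(0,\frac12]$. We first sweep from left to right and construct pairs $(V_1,W_1),\ldots,(V_N,W_N)$. The \emph{core} $V_i$ is an interval of steps, and the \emph{window} $W_i$ is a set of gaps.

During the sweep, each gap $j$ has a \emph{mass} $m_j$, initially $x_j$, and a \emph{release step} $l'_j$, initially $l_j$. The gap is \emph{active} at step $t$ if $m_j>0$ and $l'_j\le t\le r_j$. Let $m(t)$ be the total mass of the gaps active at $t$, and let $d(t)$ be the number of cores constructed so far that contain $t$. As long as $d(t)<D_t$ for some $t$, we take the smallest such $t$. We will see that $m(t)\ge1$. The next pair $(V,W)$ is defined as follows.
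\begin{itemize}
\item {\bf Case 1.} Some gap $j$ active at $t$ has $m_j>1-\tau$. Put $V:=[t,r_j]$ and $W:=\{j\}$, and set $m_j$ to $0$.
\item {\bf Case 2.} Otherwise, list the gaps active at $t$ as $j_1,j_2,\ldots$ in non-increasing order of right endpoint. Let $h$ be the least index with $m_{j_1}+\cdots+m_{j_h}\ge\tau$, and let $\mu:=m_{j_1}+\cdots+m_{j_{h-1}}<\tau$. Put
\[
V:=[t,r_{j_h}],\qquad W:=\{j_1,\ldots,j_h\}.
\]
The gaps $j_1,\ldots,j_{h-1}$ keep their masses, but their release steps become $r_{j_h}+1$. From the gaps $j_h,j_{h+1},\ldots$ we remove a total mass of exactly $1-\mu$, including all the mass of $j_h$.
\end{itemize}
The removal in Case 2 is possible because $m_{j_h}\le1-\tau<1-\mu$ and the gaps $j_h,j_{h+1},\ldots$ have total mass $m(t)-\mu\ge1-\mu$.

After the sweep, call a window \emph{free} if it contains a gap whose group has store cost $0$. A group \emph{hits} a window if the two have a gap in common. Using Lemma~\ref{l:cover} below, we select groups that together hit all windows that are not free. Finally, we pick from each window one gap whose group is selected or has store cost $0$. Let $J_\tau$ be the set of picked gaps.

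\medskip\noindent{\bf Analysis.} We begin with the properties of the sweep.

\begin{lemma}\label{l:sweep}
The sweep is well defined, and it stops after constructing $N\le X/(1-\tau)$ pairs. Moreover:
\begin{enumerate}
\item[(a)] $x(W_i)\ge\tau$, and $V_i\subseteq I_j$ for every $j\in W_i$;
\item[(b)] if $i\ne i'$ and $W_i\cap W_{i'}\ne\emptyset$, then $V_i\cap V_{i'}=\emptyset$;
\item[(c)] every step $t$ lies in at least $D_t$ cores.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that the sweep maintains
\begin{equation}\label{inv}
d(t')+m(t')\ge D_{t'}\qquad\text{for every step }t'.
\end{equation}
Initially this is~\eqref{LP1}. Consider an iteration at step $t$. Since $D_t-d(t)$ is a positive integer, \eqref{inv} gives $m(t)\ge1$, so the iteration can be carried out. There are three kinds of steps $t'$ to check.
\begin{itemize}
\item If $t'<t$, then $d(t')\ge D_{t'}$ by the choice of $t$.
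\item If $t'\in V$, then $d(t')$ increases by $1$. The decrease of $m(t')$ is $m_j\le1$ in Case 1, and at most $\mu+(1-\mu)=1$ in Case 2.
\item If $t'>\max V$, then $m(t')$ does not change. Indeed, every gap that loses mass ends at or before $\max V$, and every new release step equals $\max V+1$.
\end{itemize}
So~\eqref{inv} is preserved. The total mass is initially $X$, and each iteration decreases it by more than $1-\tau$. This bounds $N$, and (c) is the stopping condition.

Each window has mass at least $\tau$ when it is created; in Case 1 this uses $1-\tau\ge\tau$. Since masses never increase, $x(W)\ge\tau$. Every gap of $W$ is active at $t$ and ends at or after $\max V$, so it contains $V$. This proves (a).

For (b), let $j\in W_i\cap W_{i'}$ with $i<i'$. After iteration $i$, either $m_j=0$ or $l'_j>\max V_i$, and release steps never decrease. Since $j$ is active at $\min V_{i'}$ in iteration $i'$, we must have $\min V_{i'}>\max V_i$.
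\end{proof}

It follows that $J_\tau$ is feasible. A step $t$ lies in at least $D_t$ cores by (c). The corresponding windows are pairwise disjoint by (b), so the gaps picked from them are distinct, and each of these gaps contains $t$ by (a).

To select the groups, we use the greedy algorithm for set cover finished by a matching, as in~\cite{GHY93}. We need its guarantee in the following form.

\begin{lemma}\label{l:cover}
If a set system with at most $N$ elements has a fractional cover of value $\varphi$, then a cover with at most $\frac13N+\frac23\varphi$ sets can be found in polynomial time.
\end{lemma}
\begin{proof}
While some set contains at least three uncovered elements, select it. If $N'$ elements remain uncovered, this has used at most $(N-N')/3$ sets. Form a graph on the remaining elements by joining two of them if they lie in a common set. A maximum matching, of size $\nu$, gives a cover of these elements with at most $N'-\nu$ sets.

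Let $\nu^*$ be the fractional matching number of the graph. There is an optimal fractional matching consisting of vertex-disjoint edges of value $1$ and odd cycles with value $\frac12$ on each edge~\cite{Sch03}. Hence $\nu\ge\frac23\nu^*$. By duality, the graph has a fractional vertex cover $u\in[0,1]^{N'}$ of value $\nu^*$. Give each remaining element $v$ the weight $1-u_v$. Every set contains at most two remaining elements, and if it contains two, they are adjacent. So every set has weight at most $1$, and therefore $\varphi\ge N'-\nu^*$. We conclude that
\[
N'-\nu\le N'-\tfrac23(N'-\varphi)=\tfrac13N'+\tfrac23\varphi,
\]
and adding the first $(N-N')/3$ sets gives the bound.
\end{proof}

We apply the lemma with the windows that are not free as elements, and the groups of store cost $1$ as sets. The gaps of a window $W_i$ all contain $V_i$, so they belong to distinct groups. By~\eqref{LP2} and Lemma~\ref{l:sweep}(a),
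\[
\sum_{g\text{ hits }W_i}y_g\ge x(W_i)\ge\tau.
\]
Thus $y/\tau$ is a fractional cover, and its value is $Y/\tau$. The set $J_\tau$ pays for at most $N$ loads and for the selected groups, so
\begin{equation}\label{Jtau}
\cost(J_\tau)\le N+\frac N3+\frac{2Y}{3\tau}\le\frac{4X}{3(1-\tau)}+\frac{2Y}{3\tau}.
\end{equation}
Now let $\sigma:=\sqrt{2/3}$ and $\tau:=1-\sigma\approx0.184$. Since $\frac43=2\sigma^2$ and $\frac23=2(1-\sigma^2)$, inequality~\eqref{Jtau} becomes $\cost(J_\tau)\le2\sigma X+2(1+\sigma)Y$. Averaging with~\eqref{basic} for $\omega=1$ yields
\[
\tfrac12\bigl(\cost(J_0)+\cost(J_\tau)\bigr)\le(1+\sigma)(X+Y).
\]
Comparisons with $\tau$ can be made exactly by squaring. Returning the cheaper of $J_0$ and $J_\tau$ proves our first result.

\begin{theorem}\label{t:uniform}
\LRA\ with uniform spill costs has a deterministic polynomial-time algorithm with approximation ratio $1+\sqrt{2/3}<1.817$. The same number bounds the integrality gap of~\eqref{LP}--\eqref{LP2} on these instances.
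\end{theorem}

\paragraph{Limitation of the relaxation.} A simple cyclic program shows that no rounding of this LP can do better than $8/5$.

\begin{theorem}\label{t:gap}
For \LRA\ with uniform spill costs, the integrality gap of~\eqref{LP}--\eqref{LP2} is at least $8/5$.
\end{theorem}
\begin{proof}
Take $n=k+1$ values, none of them live on exit. The program writes them in order, one per step, and then reads them four times in the same order. The demand is $1$ on $[n,4n+1]$ and $0$ elsewhere. The gaps are the intervals $[p+1,p+n-1]$ for $p=1,\ldots,4n$, and two gaps are in the same group exactly when their indices $p$ are congruent modulo $n$. Every step with demand $1$ lies in $n-1$ gaps. Setting all variables to $1/(n-1)$ therefore gives $z^*\le5n/(n-1)$.

Consider an inclusion-minimal feasible solution, with indices $p_1<\cdots<p_q$. Feasibility and minimality give $p_1\le n-1$, $p_q\ge3n+2$ and $p_{i+1}\le p_i+n-1$. So the numbers $\delta_i:=(i-1)n-(p_i-p_1)$ satisfy
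\[
0=\delta_1<\delta_2<\cdots<\delta_q<(q-3)n.
\]
In particular $q\ge4$. Gaps in the same group have congruent values $\delta_i$ modulo $n$, so each group contains at most $q-3$ of the chosen gaps. The cost is thus at least $q+\lceil q/(q-3)\rceil$. This equals $8$ for $q=4,5,6$ and is larger for $q\ge7$. Letting $n\to\infty$ completes the proof.
\end{proof}

\section{Arbitrary Load and Store Costs}\label{s:weighted}
When load costs differ, the gaps of a window may be much more expensive than the mass removed to create it, and the sweep no longer controls the cost. We now reverse the order of the two decisions and choose the stores first. A cheapest cover then takes care of the load costs, provided we can exhibit a fractional cover that lies almost entirely on the chosen groups and, in expectation, is not much larger than $x$ in any coordinate.

\medskip\noindent{\bf Algorithm.} Fix a parameter $\lambda>1$. For each group $g$, independently, draw a threshold $\theta_g$ uniformly from $(0,1/\lambda]$. Call $g$ and its gaps \emph{open} if $y_g\ge\theta_g$, and \emph{closed} otherwise. Thus $g$ is open with probability $p_g:=\min\{1,\lambda y_g\}$. Let $J_\lambda$ be a cheapest cover for the costs
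\[
c_j:=\begin{cases}w_j&\text{if $j$ is open,}\\ w_j+s_{g(j)}&\text{if $j$ is closed.}\end{cases}
\]

\medskip\noindent{\bf Analysis.} The following bound has a free parameter $a$, which the algorithm does not use.

\begin{lemma}\label{l:main}
Let $1<a\le\lambda$, and put
\[
f:=\frac{a-1}{\ln a},\qquad P:=\exp\Bigl(-\lambda\cdot\frac{a-1-\ln a}{a}\Bigr).
\]
Then $\EE[\cost(J_\lambda)]\le\bigl(a+(1+\omega)fP\bigr)X+\lambda Y$.
\end{lemma}

Note that $1\le f\le a$, because $1-1/a\le\ln a\le a-1$. To prove the lemma we construct a random vector $x'$ for use in~\eqref{TU}.

Call a gap \emph{large} if $x_j\ge1/a$, and \emph{small} if $0<x_j<1/a$. Large gaps are always open, since $y_{g(j)}\ge1/a\ge1/\lambda$. For a small gap $j$, let
\[
Z_j:=\begin{cases}x_j/p_{g(j)}&\text{if $j$ is open,}\\0&\text{if $j$ is closed.}\end{cases}
\]
Then $\EE[Z_j]=x_j$. If $p_{g(j)}=1$ then $Z_j=x_j$, and otherwise $Z_j\le1/\lambda$ by~\eqref{LP2}. In both cases $aZ_j\le1$.

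Let $\preceq$ order the small gaps by left endpoint, with ties broken in a fixed way. For a small gap $j$ and a step $t\in I_j$, let $F(j,t)$ be the set of small gaps $i\preceq j$ that contain $t$. We say that $j$ is \emph{forced} if
\begin{equation}\label{forced}
f\,x(F(j,t))-a\,Z(F(j,t))>f-1\qquad\text{for some }t\in I_j.
\end{equation}
Define
\[
x'_j:=\begin{cases}1&\text{if $j$ is large,}\\ aZ_j&\text{if $j$ is small and open,}\\ fx_j&\text{if $j$ is small, closed and forced,}\\0&\text{otherwise.}\end{cases}
\]
Clearly $x'\in[0,1]^{\cJ}$. We need two further properties of this construction.

\begin{claim}\label{c:feas}
For every outcome of the thresholds, $x'$ satisfies~\eqref{LP1}.
\end{claim}
\begin{proof}
Fix a step $t$. Let $D'$ be $D_t$ minus the number of large gaps containing $t$, and let $L$ be the set of small gaps containing $t$. We have to show that $x'(L)\ge D'$, and we may assume that $D'\ge1$. Since $x\le1$, constraint~\eqref{LP1} gives $x(L)\ge D'\ge1$.

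Every small gap satisfies $x'_j\ge aZ_j$. Every forced gap satisfies $x'_j\ge fx_j$; for an open gap this holds because $Z_j\ge x_j$ and $a\ge f$. If all gaps of $L$ are forced, then $x'(L)\ge fx(L)\ge D'$. Otherwise, let $j$ be the last gap of $L$ in the order $\preceq$ that is not forced, and let $F:=F(j,t)\subseteq L$. All gaps of $L\setminus F$ are forced, and $aZ(F)\ge fx(F)-(f-1)$ because $j$ is not forced. Hence
\[
x'(L)\ge aZ(F)+fx(L\setminus F)\ge fx(L)-(f-1)\ge x(L)\ge D',
\]
where the third inequality uses $x(L)\ge1$ and $f\ge1$.
\end{proof}

\begin{claim}\label{c:prob}
Each small gap is forced with probability at most $P$.
\end{claim}
\begin{proof}
Fix a small gap $j$, and list $F(j,l_j)$ as $i_1,\ldots,i_q$ in non-increasing order of right endpoint. Every gap $i\preceq j$ starts at or before $l_j$. So for $t\in I_j$ we have $F(j,t)=\{i\in F(j,l_j):r_i\ge t\}$, which is a prefix of this list. The listed gaps all contain $l_j$ and therefore belong to distinct groups. It follows that $Z_{i_1},\ldots,Z_{i_q}$ are independent.

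Put $\kappa:=1-1/a$. We show that every small gap $i$ satisfies
\begin{equation}\label{mgf}
\EE\bigl[a^{-\lambda Z_i}\bigr]\le e^{-\lambda\kappa x_i}.
\end{equation}
If $p_{g(i)}=1$, then $Z_i=x_i$, and~\eqref{mgf} follows from $\ln a\ge\kappa$. Otherwise $\lambda Z_i\in[0,1]$, and convexity gives $a^{-\lambda Z_i}\le1-\kappa\lambda Z_i$. Taking expectations proves~\eqref{mgf}.

Let $\eta:=(\lambda\ln a)/a$, so that $\eta f=\lambda\kappa$ and $\eta a=\lambda\ln a$. By~\eqref{mgf} and independence,
\[
M_h:=\exp\Bigl(\eta\sum_{b=1}^h\bigl(fx_{i_b}-aZ_{i_b}\bigr)\Bigr),\qquad h=0,\ldots,q,
\]
is a nonnegative supermartingale with $M_0=1$. If $j$ is forced, then~\eqref{forced} shows that $M_h>e^{\eta(f-1)}$ for some $h$. Ville's maximal inequality states that such a supermartingale reaches a value $B>0$ with probability at most $1/B$. So $j$ is forced with probability at most $e^{-\eta(f-1)}=P$.
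\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
A closed group that meets $J_\lambda$ has its store cost included in $c_j$ for each of its chosen gaps. Together with~\eqref{TU} and Claim~\ref{c:feas}, this gives
\[
\cost(J_\lambda)\le\sum_{g\text{ open}}s_g+\sum_{j\in J_\lambda}c_j\le\sum_{g\text{ open}}s_g+\sum_jc_jx'_j.
\]
The first sum on the right has expectation at most $\lambda Y$. A large gap contributes $w_j\le aw_jx_j$ to the second sum, and a gap with $x_j=0$ contributes nothing. For a small gap, Claim~\ref{c:prob} gives
\[
\EE[c_jx'_j]\le w_j\,a\,\EE[Z_j]+(w_j+s_{g(j)})\,fx_jP\le\bigl(a+(1+\omega)fP\bigr)w_jx_j.
\]
Summing over all gaps yields the stated bound.
\end{proof}

It remains to choose the parameters. We do this first for $\omega=1$ and then for general $\omega$.

\begin{theorem}\label{t:weighted}
\LRA\ with arbitrary spill costs has a randomized polynomial-time algorithm with expected approximation ratio at most $1.985$. The same number bounds the integrality gap of~\eqref{LP}--\eqref{LP2} for $\omega=1$.
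\end{theorem}
\begin{proof}
Take $a=3/2$ and $\lambda=50$. Then $f<1.234$ and $P<0.0429$, so $a+2fP<1.606$. Return the cheaper of $J_0$ and $J_\lambda$. By~\eqref{basic} and Lemma~\ref{l:main}, its expected cost is at most
\[
0.961\cdot2X+0.039\,(1.606X+50Y)\le1.985X+1.95Y\le1.985\,z^*.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:omega}
Let $\Lambda:=3+\ln(1+\omega)$. Then \WAC\ has a randomized polynomial-time algorithm with expected approximation ratio at most $\Lambda+2\ln\Lambda$. As $\omega\to\infty$, this is $\ln\omega+2\ln\ln\omega+O(1)$.
\end{theorem}
\begin{proof}
Take $a=\lambda=\Lambda-1+2\ln\Lambda$. Then $f\le\lambda$ and
\[
P=e\lambda e^{-\lambda}=\frac{\lambda}{e(1+\omega)\Lambda^2}.
\]
The tangent to the logarithm at $4$ gives $2\ln\Lambda\le\Lambda/2+1$, so $\lambda\le\frac32\Lambda$. Hence $(1+\omega)fP\le\lambda^2/(e\Lambda^2)<1$, and Lemma~\ref{l:main} bounds the expected cost by $(\lambda+1)z^*$.
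\end{proof}

\noindent{\bf Remark.} The method beats $1+\omega$ for every fixed $\omega>0$. Choose $a\in(1,1+\omega)$, and then $\lambda$ so large that $a+(1+\omega)fP<1+\omega$. A convex combination of~\eqref{basic} and Lemma~\ref{l:main}, with a small positive weight on the latter, has both coefficients below $1+\omega$. Also, by Markov's inequality, repeating the rounding attains any of these ratios up to an additive $\varepsilon$ with high probability.

\paragraph{Limitation for large $\omega$.} The leading term in Theorem~\ref{t:omega} cannot be improved by any method, even for uniform costs. The proof is in the appendix.

\begin{theorem}\label{t:hard}
There is a constant $C$ such that, for every sufficiently large $\omega$, it is NP-hard to approximate \WAC\ with $w_v=1$ and $s_v=\omega$ within a factor $\ln\omega-C\ln\ln\omega$. Randomized polynomial-time algorithms cannot achieve this factor in expectation unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
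\end{theorem}

\section{Conclusions}
We have shown that the factor $2$ for local register allocation can be beaten, and that the best ratio for writeback-aware caching is $\ln\omega\pm O(\ln\ln\omega)$. We have not determined the best ratio for \LRA\ itself. For uniform spill costs the integrality gap lies between $1.6$ and $1.817$. For arbitrary spill costs our upper bound is only $1.985$, although we know of no example in which the weights make the gap larger. A weighted version of Lemma~\ref{l:sweep} would be a natural way to close this difference. It would also be interesting to make the algorithm of Section~\ref{s:weighted} deterministic, and to find out whether a stronger relaxation gives a ratio below $8/5$.

\appendix
\section{Proof of Theorem~\ref{t:hard}}
\begin{proof}
We use the following result of Trevisan~\cite{Tre01}. There is a constant $C'$ such that, for every sufficiently large $B$, it is NP-hard to approximate set cover with sets of size at most $B$ within a factor $\ln B-C'\ln\ln B$.

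Let $B:=\lfloor\omega/\ln\omega\rfloor$. Consider a set cover instance with $n$ elements, sets $A_1,\ldots,A_M$ of size at most $B$, and optimum $c^*\ge1$. Note that $n\le Bc^*$. Our instance of \WAC\ has items $v_0,v_1,\ldots,v_M$ and cache size $k=M$, and each step accesses one item. There are $Q:=\lceil M(1+\omega)\rceil$ identical \emph{rounds}. A round first writes $v_1,\ldots,v_M$ and then has one \emph{phase} for each element $u$. This phase consists of $\lceil\omega\rceil$ \emph{passes}, each of which reads $v_0$ and every $v_i$ with $u\notin A_i$.

\medskip\noindent\emph{From a cover to a schedule.} Fix an optimal cover. During the writes, keep $v_0$ out of the cache. During the phase of $u$, keep out an item $v_i$ such that $A_i$ belongs to the cover and contains $u$. Each round needs at most $n+1$ loads. It needs at most $c^*$ stores, since an item that has been stored stays clean until the next round. The initial loads and final stores add at most $M(1+\omega)\le Q$. So the optimal schedule costs at most $Q(\omega c^*+n+2)$.

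\medskip\noindent\emph{From a schedule to a cover.} Take any schedule and any round. Let $\mathcal A$ consist of the sets $A_i$ such that $v_i$ is stored after its write in this round and before the last step of the round. Suppose that $\mathcal A$ does not cover an element $u$. Then every $v_i$ with $u\in A_i$ is dirty, and hence in the cache, throughout the phase of $u$. Each pass of this phase reads all the other items. The cache cannot hold all $M+1$ items, so a load occurs between the first and last steps of each pass. The phase therefore spends at least $\omega$ on loads.

Extend $\mathcal A$ to a cover by adding one set for each uncovered element. The cost incurred within the round is at least $\omega$ times the size of this cover. Applying this to the cheapest round, we turn a schedule of cost $K$ into a cover of size at most $K/(Q\omega)$.

\medskip
A $\rho$-approximate schedule thus gives a cover of size at most
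\[
\rho\Bigl(c^*+\frac{n+2}{\omega}\Bigr)\le\rho\Bigl(1+\frac{B+2}{\omega}\Bigr)c^*=\rho\Bigl(1+O\Bigl(\frac1{\ln\omega}\Bigr)\Bigr)c^*.
\]
We have $\ln B=\ln\omega-O(\ln\ln\omega)$. So if $\rho\le\ln\omega-C\ln\ln\omega$ for a sufficiently large constant $C$, the resulting ratio for set cover is at most $\ln B-C'\ln\ln B-1$, which is NP-hard to achieve. For a randomized algorithm the same bound holds in expectation. Markov's inequality and repetition then give the ratio $\ln B-C'\ln\ln B$ with high probability, which implies $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\end{document}
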